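# The Capacity of Quantum Private Information Retrieval from Byzantine and Unresponsive Databases with Finitely Many Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study private information retrieval (PIR) of one of $M$ classical messages from $N$ replicated databases that share entanglement and answer with quantum systems. Any $T$ databases may collude, $B$ may be Byzantine, and $U$ may be unresponsive. The known quantum schemes for this problem have rates that do not depend on $M$. We determine the zero-error capacity for finite $M$. Let $E=U+2B$ and $c=N-E-T\ge1$. If $T\le N/2$, the capacity is the larger of the classical capacity and $1-2E/N$. If $T>N/2$ and $Mc\ge N-T$, it is $\frac cN\left(1+\frac1{1-\beta^M}\right)$ with $\beta=\frac{2T-N}{T-E}$, which exceeds all previously known rates. For smaller $M$ we find two more exact regimes. In one, entanglement is useless. In the other, the optimal scheme entangles only part of each answer. The results cover all parameters when $M>E$, $M=2$, $E\le3$, or $T\le N/2$. A range with $T>N/2$, $3\le M\le E$ and $E\ge4$ remains open, and there we give bounds. For all parameters, we decide whether entanglement increases the capacity. The proofs extend the cut-set argument and the error-correcting layered scheme of Banawan and Ulukus.

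## 1 Introduction

In PIR [1], a user downloads one message from a set of databases while hiding which message it wants. The capacity is the largest possible ratio of message size to download. Sun and Jafar found it for replicated databases [2], and then for colluding and unresponsive databases [3]. Banawan and Ulukus [4] allowed $B$ databases to lie. They showed that the system then behaves like one with $N-2B$ honest databases, although all $N$ answers must be downloaded. Their converse adapts a cut-set argument from [5, 6]. Their scheme corrects the errors in the side information before canceling it. Recent work continues this line for coded storage [7].

In quantum PIR, introduced by Song and Hayashi [8], the databases share an entangled state and send quantum answers. Without faults, the symmetric capacity under $T$-collusion is $\min\{1,2(N-T)/N\}$ [9], which can be twice the classical value. Coded storage is treated in [10], and the underlying linear structure in [11].

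Faults are more harmful in this setting, since a faulty database also damages the systems entangled with its own. Hayashi and Song [12] gave schemes for unresponsive databases. Nomeir, Aytekin and Ulukus [13, 14] gave schemes for Byzantine databases. Lu and Jafar [15] handled both faults together. For replicated storage, with $E=U+2B$ and $c=N-E-T$, their rate is

$$R_0=\frac1N\max\{c,\ \min\{2c,\ N-2E\}\}.\tag{1}$$

This rate makes no use of the finiteness of the library, and for small $M$ it can be below the classical rate of [4]. To our knowledge, the capacity for finite $M$ has been open, as has the question of when entanglement helps. The closest converse, due to Yao and Jafar [16], concerns computing a sum under erasures. It uses weak monotonicity of entropy, and we borrow that idea.

In this paper, we carry both halves of [4] to the quantum problem. The cut-set argument still shows that any $N-E$ honest answers determine the desired message. However, the problem does not reduce to one with $N-E$ databases, because the other databases still hold part of the entanglement. Our converse tracks this through conditional entropies indexed by the number of databases and the number of known messages. Our scheme lets the amount of entanglement vary between the layers, so that side information from unentangled qudits cancels interference on entangled ones.

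## 2 Problem Formulation

Each of $N$ databases stores $M\ge2$ independent messages $W_1,\dots,W_M$, uniform on $\mathbb F_q^L$. We write $[M]=\{1,\dots,M\}$ and $W_{\mathcal K}=(W_m)_{m\in\mathcal K}$. The databases share an arbitrary finite-dimensional quantum state, which may include common randomness. This state is fixed in advance, and the user holds no part of it.

The user wants $W_\theta$ and has private randomness $Q$, independent of the messages and of the shared state. It sends database $n$ a classical query $Q_n^{[\theta]}$, which is a function of $\theta$ and $Q$. Let $1\le T\le N$. The *privacy constraint* is that, for every set $\mathcal T$ of $T$ databases, the distribution of $Q_{\mathcal T}^{[\theta]}$ does not depend on $\theta$.

An honest database applies to its share a quantum channel chosen according to its query and the messages. It sends the output $A_n$, whose dimension may depend on the query. Up to $U$ databases send nothing, and the user sees which ones. Up to $B$ others, unknown to the user, are Byzantine. They produce answers of the prescribed dimensions by an arbitrary joint channel on their shares, which may depend on $\theta$, the messages and all queries.

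The user measures what it receives. The *reliability constraint* is that it obtains $W_\theta$ with probability one under every such fault pattern.

Logarithms are to base $q$. As in [15], all $N$ answers are counted, so the rate is

$$R=\frac{L}{Nd},\qquad d=\frac1N\sum_{n=1}^N\mathbb E\log\dim A_n .$$

By privacy, $d$ does not depend on $\theta$. The capacity $C$ is the supremum of $R$ over all single-round schemes and all $L$ and $q$.

## 3 Main Result and Discussions

Throughout the paper,

$$E=U+2B,\qquad r=N-E,\qquad c=r-T .$$

When $c\ge1$, put $a=\min\{T,N-T\}$, $b=T-a$, $\alpha=T/r$, and

$$R_{\rm cl}=\frac1N\cdot\frac{c}{1-\alpha^M}.$$

This is the classical capacity of [4], with all $N$ answers counted. When in addition $T>N/2$, we have $a=N-T=c+E$ and $b=2T-N$. We then put

$$\beta=\frac b{b+c},\qquad D=\frac bc\left(\beta^{-M}-1\right),\qquad \psi=\frac c{1-\beta^{M-1}},$$

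$$R_{\rm full}=\frac1N\left(2c+\frac bD\right)=\frac cN\left(1+\frac1{1-\beta^M}\right),\qquad R_{\rm part}=\frac1N\left(2c+\frac{T-Mc}{D}\right).$$

**Theorem 1.** *Suppose $c\ge1$.*

1. *If $T\le N/2$, then $C=\max\{R_{\rm cl},\ 1-2E/N\}$.*
2. *If $T>N/2$ and $a\le Mc$, then $C=R_{\rm full}$.*
3. *If $T>N/2$, $a>Mc$ and $a(T-Mc)\le(M-1)c(b+\psi)$, then $C=R_{\rm part}$.*
4. *If $T>N/2$, then $C=R_{\rm cl}$ when $\alpha^M\ge T/N$, and $C>R_{\rm cl}$ otherwise.*

*If instead $1\le r\le T$, then $C=\frac r{NM}$. If $r\le0$, retrieval is impossible.*

Section 4 proves achievability, and Section 5 proves the converse.

**Corollary 1.** *Theorem 1 gives the exact capacity whenever $T\le N/2$, $M>E$, $M=2$, or $E\le3$.*

**Proof.** We may assume $c\ge1$ and $T>N/2$. If $M>E$, then $a=c+E\le Mc$ and part 2 applies.

If $M=2$, then $\psi=b+c$. The last condition of part 3 becomes $aT\le2cT+c^2$, and $\alpha^2\ge T/N$ becomes the reverse inequality. So one of parts 2–4 gives $C$.

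For $E\le3$, only $M=E=3$ remains. If part 2 does not apply, then $c=1$, $a=4$ and $T\ge5$. Then $(T+1)^3\le T^2(T+4)$, which says $\alpha^3\ge T/N$. ∎

**Remark 1.** Parts 1 and 4 decide exactly when entanglement helps. For $T>N/2$, whenever it helps, $C$ is strictly larger than both $R_{\rm cl}$ and the rate $R_0=2c/N$ in (1), because $C\ge R_{\rm full}>R_0$. For $T\le N/2$, part 1 shows that no scheme improves on the better of these two known rates.

**Remark 2.** The table gives examples with $U=0$. Its second and third rows differ by one message, and the optimal scheme changes from unentangled to fully entangled.

| $(M,N,T,B)$ | $R_0$ | $R_{\rm cl}$ | $C$ | part |
|---|---|---|---|---|
| $(2,9,5,1)$ | $4/9$ | $49/108$ | $17/36$ | 2 |
| $(2,7,4,1)$ | $2/7$ | $25/63$ | $25/63$ | 4 |
| $(3,7,4,1)$ | $2/7$ | $125/427$ | $15/49$ | 2 |
| $(2,15,8,2)$ | $2/5$ | $121/285$ | $32/75$ | 3 |

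**Remark 3.** The classical rule of deleting $2B$ databases fails here. Take $(M,N,T,B,U)=(2,9,2,1,0)$. Seven fault-free databases achieve rate $1$ [9], so the rule predicts $7/9$. The capacity is $49/81$.

**Remark 4.** For $1\le r\le T$, our scheme is classical. When $U=0$, $B\ge1$ and $r\ge2$, its rate exceeds the value $\frac1{(2B+1)M}$ stated for this range in the original version of [4].

**Remark 5.** For the parameters not covered by Theorem 1, such as $(M,N,T,B,U)=(4,11,6,2,0)$, we do not determine $C$. There we prove

$$R_{\rm part}\le C\le\frac1N\left(\frac c{1-\beta^M}+\frac aM\right).\tag{2}$$

## 4 Achievability Proof

If $1\le r\le T$, the databases encode the whole library with an $[N,r]$ Reed–Solomon (RS) code and send their symbols in the computational basis. The minimum distance is $E+1$, so the user corrects $B$ errors and $U$ erasures. The rate is $r/(NM)$. From now on, $c\ge1$ and $q$ is a sufficiently large prime.

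### 4.1 Preliminaries

Let $\zeta=e^{2\pi i/q}$, $\mathsf X|t\rangle=|t+1\rangle$ and $\mathsf Z|t\rangle=\zeta^t|t\rangle$. For a linear code $\mathcal C\subseteq\mathbb F_q^N$, let $|\mathcal C\rangle$ be the uniform superposition of its codewords, with qudit $n$ held by database $n$. The next lemma is standard; see [11, 15].

**Lemma 1 (coset channel).** *Suppose database $n$ applies $\mathsf X^{y_n}\mathsf Z^{z_n}$ to its qudit of $|\mathcal C\rangle$, and an arbitrary channel then acts on the qudits of a set $\mathcal F$. A fixed measurement returns the cosets $y+e+\mathcal C$ and $z+f+\mathcal C^\perp$, for some $e,f$ supported on $\mathcal F$. The same holds for several such blocks under a joint channel.*

**Proof.** The state $\mathsf X^y\mathsf Z^z|\mathcal C\rangle$ is proportional to $\sum_{u\in\mathcal C}\zeta^{z\cdot u}|u+y\rangle$. Up to phase, it depends only on $(y+\mathcal C,z+\mathcal C^\perp)$. The $q^N$ pairs of cosets give an orthonormal basis, in which we measure. Each Kraus operator of the channel is a linear combination of operators $\mathsf X^e\mathsf Z^f$ supported on $\mathcal F$. Hence only the stated outcomes have nonzero amplitude. For several blocks, use the product basis. ∎

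The honest operations are unitary, so any Byzantine behavior equals honest behavior followed by a channel. The user replaces missing qudits by a fixed state. Thus Lemma 1 covers all faults.

A *slot of depth $\kappa$* is a classical channel that takes one symbol $y_n$ from each database and delivers $y+e+\mathcal C$. Here $\mathcal C$ is a generalized RS code of dimension $\kappa$, and $e$ is supported on the faulty databases. Duals of generalized RS codes are again of this kind. So a block of one qudit per database, prepared with an RS code of dimension $h$, provides an $\mathsf X$-slot of depth $h$ and a $\mathsf Z$-slot of depth $N-h$. For $h=0$ the block is unentangled.

For a slot with $\kappa<r$, choose a generalized RS code $\mathcal C^+\supset\mathcal C$ of dimension $r$. Write $\mathcal C^+=\mathcal C\oplus V$, so that $\dim V=r-\kappa$.

**Lemma 2 (error correction).** *If $y\in\mathcal C^+$, the user recovers the $V$-component of $y$.*

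**Proof.** Any representative of the received coset has the form $y+u+e$ with $u\in\mathcal C$. The code $\mathcal C^+$ has minimum distance $U+2B+1$, so the user can decode $y+u$. This word has the same $V$-component as $y$. ∎

A *mask* for a message is a uniformly random linear map from that message to $\mathcal C$. All masks are independent and are chosen by the user.

**Lemma 3 (deep slots).** *A slot of depth $\kappa$ with $T\le\kappa<r$ privately delivers $r-\kappa$ desired symbols.*

**Proof.** Identify these symbols with a vector in $V$. Let $y$ be this vector plus a masked version of the corresponding symbols of each message. The query to database $n$ is the linear form that computes $y_n$. Any $T$ coordinates of a uniform word of $\mathcal C$ are uniform, so any $T$ queries are uniform. Lemma 2 gives decodability. ∎

### 4.2 Motivating Example: $M=2$, $N=9$, $T=5$, $B=1$, $U=0$

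Here $r=7$ and $c=2$. We use four blocks with $h=4$. The four $\mathsf Z$-slots have depth $5$ and deliver $8$ symbols by Lemma 3.

The $\mathsf X$-slots have depth $4$, so $\dim V=3$. Identify $V$ with $\mathbb F_{q^3}$, and let $1,\gamma,\gamma^2$ be a basis. Suppose $\theta=1$. Let $(p_1,p_2,p_3)\in V^3$ be a random invertible mixture of nine further symbols of $W_1$. Let $s\in V$ be a random full-rank mixture of the corresponding nine symbols of $W_2$. Apart from masks, the slots carry:

| slot 1 | slot 2 | slot 3 | slot 4 |
|---|---|---|---|
| $p_1$ | $s$ | $p_2+\gamma s$ | $p_3+\gamma^2s$ |

The user corrects each slot, obtains the true $s$, and cancels it from slots 3 and 4.

Because of the masks, five colluding databases see each vector of $V$ only through one nonzero linear functional $\ell$. The forms $\ell(s),\ell(\gamma s),\ell(\gamma^2s)$ are linearly independent, as are $\ell(p_1),\ell(p_2),\ell(p_3)$. So the colluders see three random independent forms of each message, whichever is desired. The rate is $(8+9)/36=R_{\rm full}$.

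### 4.3 General Achievable Scheme

The following construction uses slots of depth less than $T$. Its layers and random mixing come from [3], and correcting the side information before canceling it comes from [4]. When all depths are equal, its rate has the same form as that of PIR with eavesdroppers [17]. We let the depth change from layer to layer.

Fix depths $\kappa_1,\dots,\kappa_M<T$ and positive integers $x_1,\dots,x_M$ with

$$(T-\kappa_{i+1})\,x_{i+1}=c\,x_i,\qquad 1\le i<M.\tag{3}$$

For every $\mathcal K\subseteq[M]$ of size $i\ge1$, take $x_i$ slots of depth $\kappa_i$, and say that they have *type* $\mathcal K$. All slots with the same $i$ use the same spaces $\mathcal C_i$ and $V_i$. The number of slots is $P=\sum_i\binom Mi x_i$. The scheme acts on $L'$ symbols of each message, where

$$L'=\sum_{i=1}^M\binom{M-1}{i-1}(r-\kappa_i)x_i=cP+(T-\kappa_1)x_1 .\tag{4}$$

For the second equality, write $r-\kappa_i=c+(T-\kappa_i)$, and apply (3) and Pascal's rule.

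#### 4.3.1 The Side Information Maps

For a set $\mathcal T$ of $T$ databases, let $Y_i=\mathbb F_q^{\mathcal T}/\mathcal C_i|_{\mathcal T}$, which has dimension $T-\kappa_i$. Restriction to $\mathcal T$ induces a map $\pi_i:V_i\to Y_i$. It is onto because $r\ge T$, and its kernel has dimension $c$. We apply $\pi_i$ to tuples entrywise.

**Lemma 4.** *For each $i<M$ there is a linear map $G_i:V_i^{x_i}\to V_{i+1}^{x_{i+1}}$ such that, for every $\mathcal T$, the map $\omega\mapsto(\pi_i\omega,\ \pi_{i+1}G_i\omega)$ is a bijection from $V_i^{x_i}$ to $Y_i^{x_i}\times Y_{i+1}^{x_{i+1}}$.*

**Proof.** It suffices that $\pi_{i+1}G_i$ map $(\ker\pi_i)^{x_i}$ bijectively onto $Y_{i+1}^{x_{i+1}}$. By (3), both spaces have dimension $cx_i$. For a fixed $\mathcal T$, a suitable $G_i$ exists because $\pi_{i+1}$ is onto. So the relevant determinant is a nonzero polynomial of degree $cx_i$ in the entries of $G_i$. The product of these determinants over all $\mathcal T$ has a non-root once $q>\binom NTcx_i$. ∎

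#### 4.3.2 The Queries

In this subsection and the next, $W_m$ denotes the $L'$ symbols handled by the layered scheme. The user draws independent uniform invertible $L'\times L'$ matrices $\mathbf S_1,\dots,\mathbf S_M$. For each slot $j$ and each $m$ in its type, it defines a vector $v_{j,m}$ in that slot's space $V$ as follows.

1. *Desired message.* Split $\mathbf S_\theta W_\theta$ into the vectors $v_{j,\theta}$, one for each slot whose type contains $\theta$. By (4), the dimensions match.

2. *Undesired message $m$.* For each $\mathcal K$ with $m\in\mathcal K$, $\theta\notin\mathcal K$ and $|\mathcal K|=i$, take a new block $\omega_{m,\mathcal K}\in V_i^{x_i}$ of coordinates of $\mathbf S_mW_m$. Place $\omega_{m,\mathcal K}$ in the slots of type $\mathcal K$. Place $G_i\omega_{m,\mathcal K}$ in the slots of type $\mathcal K\cup\{\theta\}$.

Step 2 does not run out of coordinates. By (3), each block has length $(T-\kappa_i)x_i+(T-\kappa_{i+1})x_{i+1}$. So the blocks have total length $\sum_i\binom{M-1}{i-1}(T-\kappa_i)x_i\le L'$.

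The input to a slot $j$ of type $\mathcal K$ is

$$y_j=\sum_{m\in\mathcal K}\big(v_{j,m}+\nu_{j,m}(W_m)\big),$$

where the $\nu_{j,m}$ are masks. The query to database $n$ lists the linear forms that compute the $n$th coordinates of the $y_j$.

### 4.4 Decodability, Privacy, and the Achievable Rate

*Decodability.* By Lemma 2, the user obtains $\sum_mv_{j,m}$ without error in every slot. For nonempty $\mathcal K$ with $\theta\notin\mathcal K$, the slots of type $\mathcal K$ give $\sum_{m\in\mathcal K}\omega_{m,\mathcal K}$. Applying $G_{|\mathcal K|}$ to this sum gives the interference in the slots of type $\mathcal K\cup\{\theta\}$. After subtracting it, the user has all of $\mathbf S_\theta W_\theta$.

*Privacy.* Fix $\mathcal T$ and $m$. The part of the queries to $\mathcal T$ that concerns $W_m$ is a linear map $\Gamma_m:\mathbb F_q^{L'}\to\prod_j\mathbb F_q^{\mathcal T}$, where $j$ runs over the slots whose type contains $m$. Reduce each factor modulo the restriction of its slot's code to $\mathcal T$. The reduced map has the form $\Phi\mathbf S_m$, where $\Phi$ is deterministic given $\theta$.

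The map $\Phi$ is onto. For $m=\theta$, this holds because each $\pi_i$ is onto. For $m\ne\theta$, the types containing $m$ split into pairs $\mathcal K,\mathcal K\cup\{\theta\}$. Different pairs use disjoint blocks, and Lemma 4 applies to each pair.

Hence $\Phi\mathbf S_m$ is uniform over all surjections onto a space that does not depend on $\theta$. Given this reduction, the masks make $\Gamma_m$ uniform over its lifts. So the distribution of $\Gamma_m$ does not depend on $\theta$. The maps $\Gamma_m$ are independent across $m$, which proves privacy.

*Rate.* We apply Lemma 3 and the layered scheme to disjoint parts of the messages, with independent randomness. This preserves privacy. Solutions of (3) can be scaled to integers, so only their ratios matter.

First let all blocks have $h=0$, and use the $\mathsf X$-slots with all $\kappa_i=0$. Then $x_i=(c/T)^{i-1}$ and $P=\frac Tc(\alpha^{-M}-1)$. By (4), $L'/P=c/(1-\alpha^M)$, which gives $R_{\rm cl}$.

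If $T\le N/2$, take $h=T$. The depths are $T$ and $N-T$, and we use the second slot only if $N-T<r$. By Lemma 3, each block delivers $c+(T-E)^+=\max\{c,N-2E\}$ symbols. This completes achievability in part 1.

If $T>N/2$, choose $k\in\{0,\dots,M\}$. Run the layered scheme on $\mathsf X$-slots with $\kappa_i=0$ for $i\le k$ and $\kappa_i=a$ for $i>k$. Each block with $h=a$ also has a $\mathsf Z$-slot of depth $T$, which delivers $c$ more symbols. The rate is

$$R^{(k)}=\frac{cP+(T-\kappa_1)x_1+c\sum_{i>k}\binom Mix_i}{NP}.\tag{5}$$

For $k=0$ and $k=1$, (3) gives $x_i=(c/b)^{i-1}$ and $P=D$. Thus $R^{(0)}=R_{\rm full}$ and $R^{(1)}=R_{\rm part}$.

Finally, compare $k=M-1$ with $k=M$, for which $R^{(M)}=R_{\rm cl}$. Only $x_M$ changes, from some value $x$ to $xT/b$. The number of blocks grows by $xa/b$, and the numerator of (5) grows by $cx(a+T)/b$. The ratio of these increments is $cN/a$. Therefore $R^{(M-1)}>R_{\rm cl}$ exactly when $cN/a>c/(1-\alpha^M)$, that is, when $\alpha^M<T/N$. This proves the strict inequality in part 4.

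### 4.5 A Further Example: $M=2$, $N=15$, $T=8$, $B=2$, $U=0$

Here $r=11$, $c=3$, $a=7$ and $b=1$. With $k=1$ we have $x_1=1$ and $x_2=3$, so there are two unentangled blocks and three entangled blocks.

The unentangled blocks deliver $11$ desired and $11$ undesired symbols. The undesired symbols serve as side information in the three entangled $\mathsf X$-slots, each of which then delivers $4$ desired symbols. The three $\mathsf Z$-slots deliver $3$ symbols each. The rate is $(11+12+9)/75=32/75$. This exceeds both $R_{\rm full}=31/75$ and $R_{\rm cl}=121/285$, and hence any time sharing between them.

## 5 Converse Proof

Fix any private and reliable scheme. From here on, $A_n$ denotes an honest answer, $H$ is the von Neumann entropy, and a superscript $\theta$ records the desired index. We use these standard facts [18]:

- $H(A)\le\log\dim A$, and the data processing inequality;
- strong subadditivity, $H(A|A'A'')\le H(A|A')$;
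- weak monotonicity, $H(A|A')+H(A|A'')\ge0$ for disjoint systems $A,A',A''$.

They remain valid under further conditioning on classical variables, by averaging.

The state of $A_{\mathcal J}$ depends only on the messages and the queries to $\mathcal J$, since the other databases apply trace-preserving maps. Privacy therefore implies

$$H^\theta(A_{\mathcal J}|W_{\mathcal K},Q)\text{ does not depend on }\theta\text{ when }|\mathcal J|\le T.\tag{6}$$

We start with the quantum form of the cut-set lemma of [4]. It is also an instance of the usual relation between errors and erasures in quantum codes [19].

**Lemma 5 (cut-set).** *We must have $r\ge1$. For every set $\mathcal H$ of $r$ databases and every $\mathcal K$ with $\theta\notin\mathcal K$,*

$$I^\theta(W_\theta;A_{\mathcal H}|W_{\mathcal K},Q)=L.$$

**Proof.** Take $\mathcal H=\emptyset$ if $r\le0$. Partition the other databases into sets $\mathcal U,\mathcal B_1,\mathcal B_2$ of sizes at most $U,B,B$. Fix $\theta$ and $Q$. Let $w,w'$ be two realizations of the library with $w_\theta\ne w'_\theta$, and let $\rho,\sigma$ be the corresponding honest answer states.

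Consider two scenarios, in both of which $\mathcal U$ is unresponsive. In the first, the library is $w$ and $\mathcal B_1$ sends a maximally mixed state. In the second, the library is $w'$ and $\mathcal B_2$ sends a maximally mixed state. The user applies the same measurement in both and never errs, so the received states are orthogonal. Thus

$$0=\operatorname{Tr}\big[(\rho_{\mathcal H\mathcal B_2}\otimes I_{\mathcal B_1})(\sigma_{\mathcal H\mathcal B_1}\otimes I_{\mathcal B_2})\big]=\operatorname{Tr}[\rho_{\mathcal H}\sigma_{\mathcal H}].$$

This is impossible if $\mathcal H$ is empty. Otherwise, states of $A_{\mathcal H}$ with different values of $W_\theta$ have orthogonal supports. A measurement on $A_{\mathcal H}$ then determines $W_\theta$, and the claim follows. ∎

Suppose $1\le r\le T$. By Lemma 5, (6) and the chain rule,

$$ML=\sum_\theta I^1(W_\theta;A_{\mathcal H}|W_{[\theta-1]},Q)\le\sum_{n\in\mathcal H}\mathbb E\log\dim A_n .$$

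Averaging over $\mathcal H$ gives $R\le r/(NM)$. From now on, $c\ge1$.

For $1\le j\le N$, let $\delta_j^\theta(\mathcal K)$ be the average of $H^\theta(A_n|A_{\mathcal J},W_{\mathcal K},Q)$ over all $\mathcal J$ of size $j-1$ and all $n\notin\mathcal J$. These numbers may be negative. They have four properties.

- **(P1)** $\delta_j^\theta(\mathcal K)\le d$, and it does not increase when $j$ or $\mathcal K$ grows. This follows from strong subadditivity.
- **(P2)** $\delta_i^\theta(\mathcal K)+\delta_j^\theta(\mathcal K)\ge0$ if $i+j\le N+1$. To see this, average weak monotonicity over a database and two disjoint sets of other databases, of sizes $i-1$ and $j-1$. Pairing $j$ with $s+t-j$ then gives $\sum_{j=s}^t\delta_j^\theta(\mathcal K)\ge0$ whenever $s+t\le N+1$.
- **(P3)** For $j\le T$, $\delta_j^\theta(\mathcal K)$ does not depend on $\theta$, by (6). We then omit $\theta$.
- **(P4)** $\sum_{j\le t}\delta_j^\theta(\mathcal K)$ is the average of $H^\theta(A_{\mathcal J}|W_{\mathcal K},Q)$ over $|\mathcal J|=t$, by the chain rule.

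For $0\le m\le M$, let $u_m$ be the average of $\delta_j(\mathcal K)$ over $|\mathcal K|=m$ and $1\le j\le a$. Let $v_m$ be the same average over $a<j\le T$, and set $v_m=u_m$ if $b=0$. By (P1) and (P2),

$$0\le v_M\le v_m\le u_m\le u_0\le d.\tag{7}$$

Here $v_M\ge0$ follows from (P2) on the interval $[a+1,T]$ if $b>0$, and on $[1,a]$ if $b=0$.

The next lemma limits how negative the entropies beyond position $T$ can be. This is where the $E$ databases outside the cut matter.

**Lemma 6.** *Let $g=(a-E)^+$. Then $\sum_{j=T+1}^r\delta_j^\theta([M])\ge-g\,u_M$.*

**Proof.** We omit $\theta$ and $[M]$. Suppose $E\ge a$. Since $E<N-T$, this forces $a=T$. Then $T+1+r\le N+1$, so the sum is nonnegative by (P2).

Suppose $E<a$. The terms with $T<j\le N-a$, if any, have nonnegative sum by (P2). For $N-a<j\le r$, (P2) gives $\delta_j\ge-\delta_{N+1-j}$. So the whole sum is at least $-\sum_{i=E+1}^a\delta_i$. By (P1), the average of these $g$ values $\delta_i$ is at most $u_M$. ∎

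Put $\Delta_m=u_m-u_{m+1}$.

**Lemma 7.** *For $0\le m<M$,*

$$L\le a\Delta_m+(b+c)v_m-b\,v_{m+1}+g\,u_M.\tag{8}$$

*Moreover, $0\le\Delta_0\le\Delta_1\le\dots\le\Delta_{M-1}$.*

**Proof.** Let $|\mathcal K|=m$ and $\theta\notin\mathcal K$. Averaging Lemma 5 over $\mathcal H$ and using (P4),

$$L=\sum_{j=1}^r\big[\delta_j^\theta(\mathcal K)-\delta_j^\theta(\mathcal K\cup\{\theta\})\big].$$

For the $c$ terms with $j>T$, (P1) gives $\delta_j^\theta(\mathcal K)\le\delta_T(\mathcal K)$ and $\delta_j^\theta(\mathcal K\cup\{\theta\})\ge\delta_j^\theta([M])$. By Lemma 6,

$$L\le\sum_{j=1}^T\big[\delta_j(\mathcal K)-\delta_j(\mathcal K\cup\{\theta\})\big]+c\,\delta_T(\mathcal K)+g\,u_M .$$

Now average over $\mathcal K$ and $\theta\notin\mathcal K$. The set $\mathcal K\cup\{\theta\}$ is uniform among the sets of size $m+1$, and the average of $\delta_T(\mathcal K)$ is at most $v_m$. This gives (8).

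By (P3) and (P4), $a\Delta_m$ is the average of $I^1(W_i;A_{\mathcal J}|W_{\mathcal K},Q)\ge0$ over $|\mathcal J|=a$, $|\mathcal K|=m$ and $i\notin\mathcal K$. For $i'\notin\mathcal K\cup\{i\}$, independence of the messages gives

$$I^1(W_i;A_{\mathcal J}|W_{\mathcal K},Q)\le I^1(W_i;A_{\mathcal J},W_{i'}|W_{\mathcal K},Q)=I^1(W_i;A_{\mathcal J}|W_{\mathcal K},W_{i'},Q).$$

Averaging gives $\Delta_m\le\Delta_{m+1}$. ∎

We now combine the inequalities (8). Note that $\sum_{m<M}\alpha^m=r(1-\alpha^M)/c$.

**Proof of part 1.** Here $a=T$ and $b=0$, so (8) reads $L\le r(u_m-\alpha u_{m+1})+gu_M$. Multiply by $\alpha^m$ and sum over $m$. The first term telescopes, and we obtain

$$L\le\frac{c\,(u_0-\alpha^Mu_M)}{1-\alpha^M}+gu_M=\frac c{1-\alpha^M}(u_0-u_M)+(c+g)u_M .$$

By (7), $L/d$ is at most the larger of $c/(1-\alpha^M)$ and $c+g=\max\{c,N-2E\}$. This proves part 1.

In the remaining parts, $T>N/2$ and so $g=c$.

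**Proof of part 4.** Let $F_m=au_m+bv_m$. By (7), $v_m\le F_m/T$, $0\le u_M\le F_M/a$ and $F_0\le Td$. Hence (8) gives

$$L\le\frac{F_m}\alpha-F_{m+1}+\frac caF_M .$$

Multiplying by $\alpha^m$ and summing,

$$\frac{r(1-\alpha^M)}c\,L\le rd+\frac r{aT}\left(T-N\alpha^M\right)F_M .$$

If $\alpha^M\ge T/N$, the last term is at most zero, and so $R\le R_{\rm cl}$.

**Proof of parts 2 and 3.** Let $\mu=(a-Mc)^+$. Define weights by

$$1-\lambda_0=\frac{b+\mu}{b+\psi},\qquad\lambda_m=\frac{\psi(1-\lambda_0)}{b+c}\,\beta^{m-1}\quad(1\le m<M).$$

They sum to one, because $\sum_{m=1}^{M-1}\beta^{m-1}=(b+c)/\psi$. They also satisfy $(b+c)\lambda_1-b\lambda_0=\mu$. We claim that

$$\lambda_0\ge0,\qquad a(1-\lambda_0)\le(M-1)c.\tag{9}$$

In part 2, $\mu=0$, so $\lambda_1=\beta\lambda_0$. The weights are then a decreasing geometric sequence, so $\lambda_0\ge1/M$, and (9) follows from $a\le Mc$. In part 3, $b+\mu=T-Mc$, so the second inequality of (9) is the hypothesis. It implies the first, because $a>Mc$.

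Multiply (8) by $\lambda_m$ and sum. The terms $v_2,\dots,v_{M-1}$ cancel, and $v_M\ge0$ has a negative coefficient. Thus

$$L\le(b+c)\lambda_0v_0+\mu v_1+a\sum_m\lambda_m\Delta_m+c\,u_M.\tag{10}$$

Substitute $v_1\le u_1=u_0-\Delta_0$ and $u_M=u_0-\sum_m\Delta_m$, and use $u_0,v_0\le d$:

$$L\le\big[c+\mu+(b+c)\lambda_0\big]d+\sum_{m=0}^{M-1}\gamma_m\Delta_m,\qquad\gamma_m=a\lambda_m-c-\mu\mathbf 1_{\{m=0\}} .$$

Every tail sum of the $\gamma_m$ is at most zero. The full sum is $a-Mc-\mu\le0$. The tail from $m=1$ is $a(1-\lambda_0)-(M-1)c\le0$, by (9). Later tails have smaller averages, because $\lambda_1>\lambda_2>\cdots$. By Lemma 7, the $\Delta_m$ are nonnegative and nondecreasing, so summation by parts gives $\sum_m\gamma_m\Delta_m\le0$. Therefore

$$\frac Ld\le c+\mu+(b+c)\lambda_0=2c+(b+\mu)\frac{\psi-c}{\psi+b}=2c+\frac{b+\mu}D .$$

The last step uses $\psi-c=\frac{c\beta^{M-1}}{1-\beta^{M-1}}$ and $\psi+b=\frac{(b+c)(1-\beta^M)}{1-\beta^{M-1}}$. Since $b+\mu$ equals $b$ in part 2 and $T-Mc$ in part 3, the bounds are $R_{\rm full}$ and $R_{\rm part}$. This completes the proof of Theorem 1. ∎

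**Proof of (2).** The lower bound is $R^{(1)}$. For the upper bound, use the weights with $\mu=0$. Then (10) holds and $(b+c)\lambda_0=c/(1-\beta^M)$. The $\lambda_m$ decrease and the $\Delta_m$ do not, so Chebyshev's sum inequality gives $\sum_m\lambda_m\Delta_m\le(u_0-u_M)/M$. In the uncovered range $a>Mc$, so $\frac aM(u_0-u_M)+cu_M\le\frac aMd$. ∎

## 6 Conclusions and Future Directions

We determined the capacity of quantum PIR with colluding, Byzantine and unresponsive databases for a finite library. The result covers every library with more than $U+2B$ messages, and several ranges of smaller libraries. We also found the exact condition under which entanglement improves on the classical capacity. As in the classical problem, a Byzantine database costs as much as two erasures. In the quantum problem, erasures also limit how much entanglement is useful, and the optimal scheme may be unentangled, fully entangled or partly entangled.

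The main remaining question is the range in Remark 5. The rates $R^{(k)}$ in (5) are natural candidates there, but we have no matching converse for $2\le k<M$. It would also be of interest to find the finite-library capacity with several rounds of queries, or with entanglement between the user and the databases.
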